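\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Kfour}{K_4^{(3)}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Own}{\operatorname{Own}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\E}{\mathbb E}

\title{A Local Upper Bound for Tur\'an's Tetrahedron Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $t(n)$ be the number of edges in Tur\'an's three-part construction
on $n$ vertices.  We prove that a tetrahedron-free $3$-graph $H$ on $n$
vertices satisfies
\[
  e(H)\;\le\;t(n)+Cm^3
\]
whenever deleting $m\ge1$ vertices leaves a subgraph of that
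construction, with arbitrary part sizes.  If deleting $D$ edges has the
same effect, then $e(H)\le t(n)+C(1+D/n)^{3/2}$.  In particular, the
edge density is at most $5/9+O(\delta^{3/2})$ within edit distance
$\delta$ of Tur\'an's construction.  No subgraph other than the
tetrahedron is forbidden.  The proof rests on a description of all
nearly optimal ways to add a vertex to the construction, and it uses no
computation.  Tur\'an's conjecture itself remains open.
\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{tetrahedron} $\Kfour$ consists of all four triples on four
vertices.  In 1941, Tur\'an \cite{Turan} asked for the largest number
$\ex(n,\Kfour)$ of edges in a tetrahedron-free $3$-graph on $n$
vertices.  Even the limit
$\pi(\Kfour)=\lim_{n\to\infty}\ex(n,\Kfour)/\binom n3$ is unknown; see
Keevash \cite{Keevash} for the history of the problem.

For disjoint sets $V_1,V_2,V_3$, with indices modulo $3$, let
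$T[V_1,V_2,V_3]$ consist of the triples that meet every part and the
triples with one vertex in some $V_i$ and two in $V_{i+1}$.  We call a
$3$-graph \emph{cyclic} if it is a subgraph of some $T[V_1,V_2,V_3]$.
Tur\'an's construction $T_n$ is obtained from a partition of $n$
vertices into parts whose sizes differ by at most one.  It is
tetrahedron-free and has $t(n)=(5/9+o(1))\binom n3$ edges.  Tur\'an
conjectured that $\ex(n,\Kfour)=t(n)$.

A well-known obstacle is that $T_n$ is not the only example.  Brown
\cite{Brown}, Kostochka \cite{Kostochka}, Fon-der-Flaass \cite{FdF} and
Frohmader \cite{Frohmader} found many others with $t(n)$ edges, and in
the limit these form a continuous family through $T_n$.  The stability
method \cite{Simonovits} normally shows that every small change to an
extremal example loses edges, and this is false here.  It is therefore
not clear that the construction is optimal even among its own small
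perturbations.  Very small gains do occur in related problems: the
Erd\H os--S\'os conjecture on bipartite links, whose proposed density
$1/4$ is also attained by a large family, was recently disproved by
Yang \cite{Yang} with density $0.250000356$.

The density $5/9$ has been confirmed when further induced subgraphs are
forbidden \cite{Razborov2010,Pikhurko,Razborov2014}, and for subclasses
of the Fon-der-Flaass construction \cite{Razborov2011}.  The variants
for squared codegrees \cite{BCL} and for uniformly dense $3$-graphs
\cite{Kielak,Bucic} have been solved.  For the original problem, the
bound $0.5936$ of Chung and Lu \cite{ChungLu} was lowered by flag
algebras to $0.561666$ by Razborov \cite{Razborov2010}, to $0.5615$ by
Baber \cite{Baber}, and most recently to $0.557789$ by Jeong, Park, Im,
Lee and Yang \cite{Jeong}.  These bounds exceed $t(n)$ by a multiple of
$n^3$, however close the $3$-graph is to $T_n$.

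We prove two bounds in which the excess over $t(n)$ is controlled by
the distance from being cyclic.

\begin{theorem}[vertex distance]\label{thm:vertex}
There is an absolute constant $C$ such that the following holds.  If a
tetrahedron-free $3$-graph $H$ on $n$ vertices can be made cyclic by
deleting $m\ge1$ vertices, then
\[
  e(H)\;\le\;t(n)+Cm^3 .
\]
\end{theorem}

\begin{theorem}[edge distance]\label{thm:edge}
There is an absolute constant $C$ such that the following holds.  If a
tetrahedron-free $3$-graph $H$ on $n$ vertices can be made cyclic by
deleting $D$ edges, then
\[
  e(H)\;\le\;t(n)+C\,(1+D/n)^{3/2}.
\]
\end{theorem}

The trivial error terms are $O(mn^2)$ and $O(D+n)$, and we know of no
earlier improvement on their orders of magnitude.  The error in
Theorem~\ref{thm:vertex} does not depend on $n$: it has the order of
the number of triples inside the deleted set.  In terms of densities,
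rewiring an $\varepsilon$-fraction of the vertices of $T_n$ in any way
gains nothing of order $\varepsilon$ or $\varepsilon^2$.  Changing a
$\delta$-fraction of all triples gains $O(\delta^{3/2})$.

These results fall short of Tur\'an's conjecture, even near $T_n$,
because they leave open the sign of the cubic term.  They also do not
lower the bound of \cite{Jeong} on $\pi(\Kfour)$.

The proof has two steps.  We first determine the possible links of a
vertex of nearly maximum degree added to $T_{3k}$.  They form a
one-parameter family, each member of which is described by two sets of
nearly equal size.  A link that is $s$ edges short of the maximum
contains such a member, apart from $O(\sqrt s)$ vertices and $O(s)$
edges.  We then bound the codegree of two added vertices in terms of
their sets.  The sum of these bounds over all pairs is a sum of
binomial coefficients, of the kind that counts edges in the
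Fon-der-Flaass construction, and convexity compares it with $T_n$.  An
added vertex that gives up $s$ edges recovers only $O(m\sqrt s)$ of
them through its pairs, so its net gain is $O(m^2)$.

\paragraph{Organization.}
Section~\ref{sec:prelim} introduces the model links and states the
structure theorem for links.  Section~\ref{sec:main} deduces
Theorems~\ref{thm:vertex} and~\ref{thm:edge} from it.
Section~\ref{sec:links} proves the structure theorem and can be read
independently of Section~\ref{sec:main}.  Section~\ref{sec:cubic}
discusses the cubic term.

\section{Preliminaries}\label{sec:prelim}

We write $(X,Y,Z)$ for a cyclic rotation of $(V_1,V_2,V_3)$.  The edges
of $T=T[V_1,V_2,V_3]$ are thus the triples of types $XYZ$, $XYY$, $YZZ$
and $ZXX$.  Given a $3$-graph $H$, an edge of $T$ that is not in $H$ is
\emph{missing}.  For every integer $x$ we put $\binom x2=x(x-1)/2$,
which is nonnegative.

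\subsection{Unequal parts}

\begin{lemma}\label{lem:sizes}
Suppose that $n\ge40$ and $|V_i|=n/3+\zeta_i$, where $\sum_i\zeta_i=0$.
Put $\zeta=\max_i|\zeta_i|$.  Then
$e(T)\le t(n)-n\zeta^2/100+O(n)$, and each vertex of $V_i$ has degree
$5n^2/18-n\zeta_i/3+O(\zeta^2+n)$ in $T$.
\end{lemma}
\begin{proof}
The degree formula follows by expansion, and so does
\[
  6e(T)=\tfrac59n^3-n^2-\bigl(n-\tfrac32\bigr)\sum_i\zeta_i^2
        -\sum_i\bigl(\zeta_i^3+3\zeta_i^2\zeta_{i+1}\bigr).
\]
Write $\zeta_j=\rho\cos(\varphi+2\pi j/3)$.  Then
$\sum_i\zeta_i^2=3\rho^2/2$ and $0\le\rho\le2n/3$.  The last sum equals
$\frac34\rho^3\bigl(\cos3\varphi+3\cos(3\varphi+2\pi/3)\bigr)$, whose
absolute value is at most
$\frac34\sqrt7\rho^3\le0.9\,n\sum_i\zeta_i^2$.  Since
$6t(n)=\frac59n^3-n^2+O(n)$, the bound follows.
\end{proof}

\subsection{Model links}\label{sec:models}

Let $|V_1|=|V_2|=|V_3|=k$, and let $F$ be a graph on
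$V=V_1\cup V_2\cup V_3$.  A \emph{$T$-triangle} is a triangle of $F$
whose vertex set is an edge of $T$.  We write $\tau(F)$ for the number
of $T$-triangles and call $F$ \emph{admissible} if $\tau(F)=0$.  Adding
to $T$ a vertex with link $F$ creates no tetrahedron exactly when $F$
is admissible.

For $N\subseteq Y$ and $P\subseteq Z$, the \emph{model} $M(N,P)$
\emph{based at $X$} is the graph whose edges are
\begin{itemize}
\item all pairs between $X$ and $Z\cup N$;
\item all pairs between $Y\setminus N$ and $Z\setminus P$;
\item all pairs in $Y$ that are not contained in $N$;
\item all pairs in $Z$ that meet $P$.
\end{itemize}
Models are admissible, and a direct count gives
\begin{equation}\label{eq:model}
  e(M(N,P))=f(k)-\binom{|N|-|P|}2,
  \qquad f(k):=\frac{5k^2-k}2 .
\end{equation}
The model $M(\varnothing,\varnothing)$ is the link of a new vertex
placed in $X$, and $M(Y,Z)$ is the link of a new vertex placed in $Y$.
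The intermediate models with $|N|=|P|$ occur in Kostochka's examples.

The next theorem says that there are essentially no other good links.
It applies to every graph, with a charge of $1/\lambda$ for each
$T$-triangle.  This will allow us to handle missing edges.

\begin{theorem}[structure of links]\label{thm:links}
There is an absolute constant $C$ such that the following holds for all
$k\ge1$, all $\lambda\ge1$ and every graph $F$ on $V$.  Put
\[
  \sigma=f(k)-e(F)+\frac{\tau(F)}\lambda,
  \qquad s=\max\{\sigma,0\}+\lambda^2 .
\]
Then $\sigma\ge-C\lambda^2$.  Moreover, there are a model $M=M(N,P)$,
based at one of the three parts, and a set $R\subseteq V$ such that
\[
  |R|+\bigl||N|-|P|\bigr|\le C\sqrt s
\]
and all but at most $Cs$ edges of $M-R$ belong to $F$.
\end{theorem}

\section{Proofs of Theorems \ref{thm:vertex} and \ref{thm:edge}}\label{sec:main}

We first treat a cyclic $3$-graph with three equal parts and $m$
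arbitrary further vertices.  Both theorems are then reduced to this
case.  All implied constants in this section are absolute.

\subsection{Pairs of models}

\begin{lemma}\label{lem:pairs}
Let $M=M(N,P)$ be based at $X$, let $M'=M(N',P')$ be another model, and
put $\delta=1+\bigl||N|-|P|\bigr|+\bigl||N'|-|P'|\bigr|$.  Let $I$ be an
independent set of $M\cap M'$.
\begin{enumerate}
\item[(a)] If $M'$ is based at $X$, then
$|I|\le2k-|Y\setminus(N\cup N')|-|P\cap P'|+O(\delta)$.
\item[(b)] If $M'$ is based at $Y$, then
$|I|\le2k-|P\setminus N'|+O(\delta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The claim is that $|I|\le k+|N\cup N'|-|P\cap P'|+O(\delta)$.  Any
two vertices of $I\cap Y$ lie both in $N$ or both in $N'$.  Hence
$I\cap Y$ is contained in $N$, is contained in $N'$, or is a single
vertex.  A vertex of $P\cap P'$ is adjacent to all other vertices of
$Z$, so $|I\cap Z|\le k-|P\cap P'|+1$.  This proves the claim when
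$I\cap X=\varnothing$.  If $I$ meets $X$, then it avoids $Z$ and
$N\cap N'$, so
\[
  |I|\le k+1+\max\{|N\setminus N'|,|N'\setminus N|\}
      =k+1+|N\cup N'|-\min\{|N|,|N'|\}.
\]
The minimum is at least $|P\cap P'|-\delta$.

(b) Now $N'\subseteq Z$ and $P'\subseteq X$.  Put $Z_1=N'\setminus P$
and $Z_0=Z\setminus(N'\cup P)$.  The graph $M\cap M'$ is complete
between $Z_1$ and $Y\setminus N$, between $Z_0$ and $X\setminus P'$,
and between $N$ and $X$.  Also,
\[
  |Z_1|\le|Y\setminus N|+\delta,\qquad
  |Z_0|\le|X\setminus P'|+\delta,\qquad
  |Z_0|+|N|\le k+\delta .
\]
Apart from $O(\delta)$ vertices, we can therefore match $Z_1$ into
$Y\setminus N$, then $Z_0$ into $X\setminus P'$, and then $N$ into the
unused part of $X$.  This matching avoids $P$ and has
$|Z_0|+|Z_1|+|N|-O(\delta)=k-O(\delta)$ edges.  Finally,
$P\setminus N'$ is a clique in both models.  Thus $I$ omits at least
$k+|P\setminus N'|-O(\delta)$ of the $3k$ vertices.
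\end{proof}

\subsection{Equal parts}

\begin{proposition}\label{prop:equal}
Let $H$ be a tetrahedron-free $3$-graph on $V\cup W$, where
$V=V_1\cup V_2\cup V_3$, $|V_i|=k$, $|W|=m$ and $n=3k+m$.  Suppose that
$H[V]\subseteq T$.  Let $\mu$ be the number of missing edges of $T$, and
let $\mu^*$ be the number of those that form a triangle in the link of
some vertex of $W$.  Then
\[
  e(H)\le t(n)-\mu+\tfrac12\mu^*+O(m^3).
\]
\end{proposition}
\begin{proof}
We may assume $m\ge1$.  For $w\in W$, let $F_w$ be the link of $w$ on
$V$.  Apply Theorem~\ref{thm:links} to $F_w$ with $\lambda=2m$,
obtaining $\sigma_w$, $s_w$, $R_w$ and $M_w=M(N_w,P_w)$.  Every
$T$-triangle of $F_w$ is a missing edge, so
$\sum_w\tau(F_w)\le m\mu^*$.  As $\sigma_w\ge s_w-O(m^2)$,
\begin{equation}\label{eq:first}
  \sum_{w\in W}e(F_w)\le mf(k)+\tfrac12\mu^*-\sum_{w\in W}s_w+O(m^3).
\end{equation}

For distinct $w,w'\in W$, the set $I_{ww'}=\{v\in V:ww'v\in H\}$ is
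independent in $F_w\cap F_{w'}$, because $H$ has no tetrahedron.  After
the removal of $R_w\cup R_{w'}$, it therefore spans $O(s_w+s_{w'})$
edges of $M_w\cap M_{w'}$.  The sets $V_i,N_w,P_w,N_{w'},P_{w'}$ divide
$V$ into at most twelve classes, and $M_w\cap M_{w'}$ is complete or
empty inside each class and between any two classes.  Discard the
classes in which fewer than $K\sqrt{s_w+s_{w'}}$ vertices of $I_{ww'}$
remain, where $K$ is a large absolute constant.  What is left is
independent in $M_w\cap M_{w'}$.  Hence $I_{ww'}$ satisfies the bounds
of Lemma~\ref{lem:pairs}, with error $O(\sqrt{s_w}+\sqrt{s_{w'}})$.

We now add these bounds.  Let $W_i$ consist of the vertices whose
models are based at $V_i$.  For $v\in V_j$, put
\[
  a_v=|\{w\in W_{j-1}:v\notin N_w\}|,\qquad
  b_v=|\{w\in W_{j+1}:v\in P_w\}|,\qquad d_v=a_v+b_v .
\]
The vertex $v$ belongs to one of the sets subtracted in
Lemma~\ref{lem:pairs}(a) for $\binom{a_v}2+\binom{b_v}2$ pairs
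$\{w,w'\}$.  It belongs to the set subtracted in (b) for $a_vb_v$ pairs.
These numbers add up to $\binom{d_v}2$, so
\begin{equation}\label{eq:second}
  \sum_{\{w,w'\}}|I_{ww'}|
  \le2k\binom m2-\sum_{v\in V}\binom{d_v}2
     +O\Bigl(m\sum_w\sqrt{s_w}\Bigr).
\end{equation}
Furthermore, $\sum_vd_v=km-\sum_w(|N_w|-|P_w|)$.

Let $\ell=\lfloor m/3\rfloor$, and write $m=m_1+m_2+m_3$ with
$m_i\in\{\ell,\ell+1\}$.  Every integer $d$ satisfies
$\binom d2\ge\binom\ell2+\ell(d-\ell)$, with equality for
$d\in\{\ell,\ell+1\}$.  Consequently,
\begin{equation}\label{eq:convex}
  \sum_{v\in V}\binom{d_v}2
  \ge k\sum_i\binom{m_i}2-O\Bigl(m\sum_w\sqrt{s_w}\Bigr).
\end{equation}
On the other hand, $T_n$ arises from $T$ by adding $m_i$ vertices to
$V_i$.  Counting its edges with at most two new vertices gives
\[
  t(n)\ge t(3k)+mf(k)+2k\binom m2-k\sum_i\binom{m_i}2 .
\]
The $3$-graph $H$ has $t(3k)-\mu$ edges in $V$ and at most $m^3$ edges
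in $W$.  Together with \eqref{eq:first}--\eqref{eq:convex}, this yields
\[
  e(H)\le t(n)-\mu+\tfrac12\mu^*
     +\sum_{w\in W}\bigl(O(m\sqrt{s_w})-s_w\bigr)+O(m^3).
\]
Each summand is at most $O(m^2)$.
\end{proof}

\subsection{Vertex distance}

\begin{proof}[Proof of Theorem~\ref{thm:vertex}]
We may assume that $m\le cn$ for a small absolute constant $c>0$, since
otherwise the bound is trivial.  Choose $H$ with the most edges among
the $3$-graphs satisfying the hypothesis.  Then $e(H)\ge t(n)$.  Let
$H-W\subseteq T[V_1,V_2,V_3]$, where $|W|=m$, and let $\mu$ count the
missing edges.  Write $|V_i|=(n-m)/3+\zeta_i$ and
$\zeta=\max_i|\zeta_i|$.  At most $mn^2$ edges meet $W$, so
Lemma~\ref{lem:sizes} gives $\mu+n\zeta^2=O(mn^2)$.  In particular,
$\zeta=O(\sqrt c\,n)$ and each part has at least $n/4$ vertices.

The degrees of two vertices $u,v\notin W$ differ by at most $n$.
Indeed, we may replace $u$ by a copy of $v$, placed in the part of $v$
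and sharing no edge with $v$, without violating the hypothesis.  By
Lemma~\ref{lem:sizes} and the bound on $\mu$, the average degree in $H$
of the vertices of $V_i$ is
\[
  \tfrac5{18}(n-m)^2-\tfrac13(n-m)\zeta_i+O(\zeta^2+mn).
\]
Comparing the three parts, we get $n\zeta=O(\zeta^2+mn)$.  Hence
$\zeta=O(m)$ if $c$ is small enough.  Move $O(m)$ vertices into $W$ to
make the parts equal, and apply Proposition~\ref{prop:equal}, using
$\mu^*\le\mu$.
\end{proof}

\subsection{Edge distance}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Put $r=\lceil\sqrt{1+D/n}\,\rceil$.  We may assume that $e(H)\ge t(n)$
and that $r\le cn$ for a small absolute constant $c>0$.  Fix a partition
for which at most $D$ edges of $H$ lie outside $T$, and call these edges
\emph{bad}.  By Lemma~\ref{lem:sizes}, the part sizes are $n/3+O(r)$,
and there are $O(r^2n)$ missing edges.

Call a pair \emph{heavy} if it lies in at least $n/10$ missing edges.
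There are $O(r^2)$ heavy pairs.  Remove the $O(r)$ vertices that lie in
more than $r$ heavy pairs, and then $O(r)$ further vertices, so that the
three parts have the same size $k\ge0.3n$.  Let $W$ be the set of
removed vertices and $V$ the set of remaining ones.  From now on, all
heavy pairs, bad edges and missing edges are those contained in $V$.

A bad edge has type $XXX$ or $XXY$ for some rotation.  Each of its
three pairs forms an edge of $T$ with every $z\in Z$, and for each $z$
one of these three edges is missing.  Thus every bad edge contains a
heavy pair.  Let $H_0$ be obtained from $H$ by deleting all edges that
contain a heavy pair, including those whose third vertex is in $W$.
Then $H_0[V]\subseteq T$.

Call a missing edge \emph{light} if it contains no heavy pair, and let
$\mu'$ be the number of light edges.  Only light edges can form
$T$-triangles in the links of $W$ in $H_0$.  For a heavy pair $e$, let
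$B(e)$ and $L(e)$ be the sets of vertices that extend it to a bad edge
and to a missing edge of $H$, respectively.  Only $O(r^3)$ triples
contain two heavy pairs, or a heavy pair and a vertex of $W$.  Applying
Proposition~\ref{prop:equal} to $H_0$ and restoring the deleted edges
therefore gives
\begin{equation}\label{eq:heavy}
  e(H)\le t(n)-\tfrac12\mu'
     +\sum_{e\text{ heavy}}\bigl(|B(e)|-|L(e)|\bigr)+O(r^3).
\end{equation}
Let $\mu_e$ be the number of light edges that meet $e$.  Every vertex
lies in at most $r$ heavy pairs, so $\sum_e\mu_e\le3r\mu'$.  In view of
\eqref{eq:heavy}, it suffices to prove that
\begin{equation}\label{eq:onepair}
  |B(e)|-|L(e)|\le\frac{\mu_e}{6r}+O(r).
\end{equation}

Choose the rotation so that $e=\{u,v\}$ has type $XX$ or $XY$.  Then
$B(e)\subseteq X\cup Y$, and $B(e)\subseteq X$ in the second case.
Therefore
\[
  |B(e)|-|L(e)|\le|B(e)\cap Y|+|Z\setminus L(e)|.
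\]
We may assume that $|B(e)|\ge|L(e)|\ge n/10-|W|$.  Obtain $B'$ and $Z'$
from $B(e)$ and $Z\setminus L(e)$ by deleting the at most $2r$ vertices
that form a heavy pair with $u$ or $v$.  Then $|B'|\ge n/20$.

Let $b\in B'$ and $z\in Z'$, with $bz$ not heavy.  Both $uvb$ and $uvz$
belong to $H$, while $ubz$ and $vbz$ belong to $T$.  One of the latter
two is thus a light edge.  It follows that $|B'|(|Z'|-r)\le\mu_e$, so
$|Z\setminus L(e)|\le3r+20\mu_e/n$.  Similarly, if $y,y'\in B'\cap Y$
are distinct and $yy'$ is not heavy, then $uyy'$ or $vyy'$ is a light
edge.  Hence
\[
  |B(e)\cap Y|\le3r+1+\sqrt{2\mu_e}\le9r+1+\frac{\mu_e}{12r}.
\]
Since $20/n\le1/(12r)$ for small $c$, these bounds prove
\eqref{eq:onepair}.
\end{proof}

\section{The structure of links}\label{sec:links}

We prove Theorem~\ref{thm:links} first for graphs that are already close
to a model.  We then use Zykov symmetrization \cite{Zykov} to show that
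every nearly extremal admissible graph is close to a model.  The idea of
carrying a local estimate back along a sequence of symmetrizations is
standard; see \cite{LMR,LPSS}.

In this section we consider sequences of graphs with $k\to\infty$, and
we pass to subsequences freely.  Estimates are uniform over vertices.
We write $\dist(F)$ for the least number of pairs in which $F$ differs
from a model.  For $v\in V_i$, the sets $\In(v)$, $\Own(v)$ and
$\Out(v)$ consist of its neighbors in $V_{i-1}$, $V_i$ and $V_{i+1}$.
The $T$-triangles at $v$ correspond to the edges
\begin{equation}\label{eq:three}
  \text{inside }\Out(v),\qquad
  \text{between }\In(v)\text{ and }\Out(v),\qquad
  \text{between }\In(v)\text{ and }\Own(v).
\end{equation}

\subsection{Graphs close to a model}

\begin{lemma}\label{lem:local}
Suppose that $s=o(k^2)$, that $\dist(F)=o(k^2)$, and that every edge of
$F$ lies in at most $\lambda$ $T$-triangles.  Then, along a subsequence,
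the conclusion of Theorem~\ref{thm:links} holds with a fixed constant
$C$.
\end{lemma}
\begin{proof}
Note that $\lambda=o(k)$.  Let $M(N_0,P_0)$ be a nearest model, based at
$X$.  By \eqref{eq:model}, we may assume that $|N_0|/k$ and $|P_0|/k$
tend to the same limit $\theta$.  We may also assume $\theta<1$, because
$M(Y,Z)$ coincides with the model $M(\varnothing,\varnothing)$ based at
$Y$.  Put $\gamma=(1-\theta)/10$.

\medskip\noindent\emph{Removing vertices of low degree.}
Suppose that the parts currently have size $k'$.  If three vertices, one
from each part, have degree sum less than $(5-\gamma)k'$, delete them,
and repeat.  As $f(k')-f(k'-1)=5k'-3$, each step lowers $\sigma$ by at
least $\gamma k'-3$.  The current graph is within $o(k^2)$ edges of a
model, so its value of $\sigma$ is at least $-o(k^2)$.  The process
therefore stops after $o(k)$ steps.

It suffices to prove the conclusion for the final graph.  Indeed, its
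bound $\sigma\ge-O(\lambda^2)$ then shows that there were
$O(s/k)=O(\sqrt s)$ steps, and we can add the deleted vertices to $R$.
We keep the notation $F,k,\sigma,s$ for the final graph.  The average
degrees in $X$, $Y$ and $Z$ are $(1+\theta)k$, $(2-\theta)k$ and $2k$,
up to $o(k)$.  These add up to $5k$, so no degree is more than
$\gamma k+o(k)$ below the average in its part.

\medskip\noindent\emph{Classifying the vertices.}
In this step, all sizes are divided by $k$.  Each vertex lies in
$o(k^2)$ $T$-triangles, so $M(N_0,P_0)$ has $o(k^2)$ edges in the
positions \eqref{eq:three}.

For $x\in X$, this gives $|\Out(x)|\le\theta+o(1)$ and
$|\In(x)|\,|\Own(x)|=o(1)$.  By the degree bound, $\In(x)$ or $\Own(x)$
has size at least $1-2\gamma$.  Let $Q$ be the set of vertices for which
$\Own(x)$ does.

For $y\in Y$, we get $|\Out(y)|\le1-\theta+o(1)$ and
\[
  |\In(y)|\,\bigl(|\Out(y)|+|\Own(y)\cap N_0|\bigr)=o(1).
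\]
Hence $|\In(y)|\ge1-2\gamma$ or $|\Out(y)|\ge1-\theta-2\gamma$.  Let $N$
be the set of vertices of the first kind.

For $z\in Z$, we get
\[
  |\In(z)\cap N_0|\,|\Out(z)|=o(1),\qquad
  |\In(z)\setminus N_0|\,|\Own(z)\setminus P_0|=o(1).
\]
Thus the two sums $|\In(z)\cap N_0|+|\Out(z)|$ and
$|\In(z)\setminus N_0|+|\Own(z)|$ are at most $1+o(1)$.  By the degree
bound, both are at least $1-\gamma-o(1)$.  Since $\theta<1-2\gamma$, it
follows that $|\Out(z)|\ge1-2\gamma$.  It also follows that
$|\Own(z)|\ge1-2\gamma$ or $|\In(z)\setminus N_0|\ge1-\theta-2\gamma$.
Let $P$ be the set of vertices of the first kind.

An edge in any of the following positions would now lie in $\Omega(k)$
$T$-triangles:
\begin{itemize}
\item inside $X\setminus Q$, inside $N$, or inside $Z\setminus P$;
\item between $Q\cup N$ and $Z$;
\item between $Y\setminus N$ and $(X\setminus Q)\cup P$.
\end{itemize}
The third vertices are found in the preceding part in the first case,
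in $X$ in the second, and in $Z$ in the third.  So $F$ has no such edge.

\medskip\noindent\emph{Counting edges.}
Obtain $M^*$ from $M(N,P)$ by deleting the pairs between $Q$ and $Z$ and
adding the pairs in $X$ that meet $Q$.  We have shown that every edge of
$F$ outside $M^*$ joins $Q$ to $Y\setminus N$.  Put $a=|Q|$ and
$h=|M^*\setminus F|$.  For $x\in Q$, put $A_x=\Out(x)\setminus N$ and
$N_x=\Out(x)\cap N$.  Since $e(M^*)=e(M(N,P))-\binom{a+1}2$,
\begin{equation}\label{eq:sigma}
  \sigma=\binom{|N|-|P|}2+\binom{a+1}2+h-\sum_{x\in Q}|A_x|
         +\frac{\tau(F)}\lambda .
\end{equation}

Suppose first that $a\le2\lambda$.  Let $\alpha$ be the largest size of
a set $A_x$, or $0$ if $Q$ is empty.  Each $F[A_x]$ has maximum degree
at most $\lambda$, so $h\ge\binom\alpha2-\lambda\alpha/2$.  Hence
$\sum_x|A_x|\le2\lambda\alpha\le h/2+7\lambda^2$, and
\[
  \sigma\ge\binom{|N|-|P|}2+\frac h2-7\lambda^2 .
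\]
The conclusion holds with $M(N,P)$ and $R=Q$.

Now suppose that $a>2\lambda$.  For $x\in Q$, the pairs in $\Out(x)$
that meet $A_x$ are edges of $M^*$.  Say that $\tau_x$ of them belong to
$F$ and $h_x$ do not.  Then
$h_x+\tau_x=\binom{|A_x|}2+|A_x||N_x|$.  Let $\E$ denote the average
over $x\in Q$.  We have $2\,\E\tau_x\le2\tau(F)/a\le\tau(F)/\lambda$, so
\eqref{eq:sigma} gives
\begin{equation}\label{eq:squares}
  \sigma\ge\binom{|N|-|P|}2
   +\E\left[\binom{|A_x|-a}2+|A_x||N_x|+(h-h_x)+\tau_x\right].
\end{equation}
All terms are nonnegative.  In particular, $\sigma\ge0$ and
$|N|-|P|=O(\sqrt s)$.  The nonadjacent pairs between $Q$ and $N$ are
counted by every $h-h_x$, so also $\E\bigl[a(|N|-|N_x|)\bigr]\le\sigma$.
Thus some $u\in Q$ satisfies
\begin{equation}\label{eq:goodvertex}
  \binom{|A_u|-a}2+|A_u||N_u|+(h-h_u)+\tau_u+a\bigl(|N|-|N_u|\bigr)\le2s .
\end{equation}
In particular, $\bigl||A_u|-a\bigr|\le3\sqrt s$.  If $a\le10\sqrt s$,
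then \eqref{eq:goodvertex} gives $h=O(s)$, and we again take $M(N,P)$
and $R=Q$.

It remains to consider $a>10\sqrt s$.  Then $|A_u|-1\ge a/2$, and
\eqref{eq:goodvertex} gives $|N|=O(s/a)=O(\sqrt s)$.  Hence
$|P|=O(\sqrt s)$ as well.  Take $R=N\cup P$ and the model
$M'=M(X\setminus Q,\,Y\setminus A_u)$ based at $Z$.  The sizes of its
two sets differ by $O(\sqrt s)$.  Every edge of $M'-R$ that is absent
from $F$ is either counted by $h-h_u$ or joins $Q$ to $A_u$.  To bound
the second kind, fix $x\in Q$.  A pair in $A_u$ that meets
$A_u\setminus A_x$ is counted by $\tau_u$ or by $h-h_x$.  Therefore
\[
  \tfrac12\bigl(|A_u|-1\bigr)\,|A_u\setminus A_x|\le\tau_u+(h-h_x).
\]
Summing over $x\in Q$ and using \eqref{eq:squares} and
\eqref{eq:goodvertex}, we obtain $\sum_x|A_u\setminus A_x|=O(s)$, as
required.
\end{proof}

\subsection{Symmetrization}

Call two vertices \emph{twins} if they lie in the same part and have the
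same neighborhood.  An admissible graph is \emph{symmetrized} if
nonadjacent vertices in the same part are always twins, and no change of
the edges at a single vertex gives an admissible graph with more edges.

Every admissible graph can be symmetrized by changing one vertex at a
time, while keeping it admissible and never losing edges.  Make an
improving change whenever one exists.  If there is none, then
nonadjacent vertices in the same part have equal degrees, since either
may be replaced by a twin of the other.  If two such vertices are not
twins, make this replacement for one whose twin class is not the larger.
This increases the number of pairs of twins, so the process ends.

\begin{lemma}\label{lem:symmetrized}
If $F$ is symmetrized and $e(F)\ge f(k)-o(k^2)$, then
$\dist(F)=o(k^2)$.
\end{lemma}
\begin{proof}
Call $v$ \emph{free} if $\In(v)=\varnothing$.  A free vertex is adjacent
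to all other vertices of its part, since these edges create no
$T$-triangle.  The twin classes of the remaining vertices are called
\emph{cells}.  A nonempty set $\Out(v)$ is independent, so it is a cell.
Hence distinct cells $S$ have disjoint sets $\In(S)$.  Write
$p(S)=|\In(S)|$ and $q(S)=|\Out(S)|$, and let $b_X,b_Y,b_Z$ be the
largest values of $|\Out(v)|$ in the three parts.

We claim that every vertex of $X$ has degree $k+b_X+O(1)$.  Two degrees
in $X$ differ by at most one, since one vertex can be replaced by a twin
of the other.  Any vertex can be replaced by a free vertex of degree
$k-1+b_X$, which gives the lower bound.  The upper bound is clear if $X$
has a free vertex.  Otherwise the cells partition $X$, so some cell has
$p(S)\le|S|$, and its vertices have degree $k-|S|+p(S)+q(S)\le k+b_X$.
This proves the claim.  For free vertices $v\in X$ and cells
$S\subseteq X$, it says that
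\begin{equation}\label{eq:cells}
  |\Out(v)|=b_X+O(1),\qquad p(S)+q(S)-|S|=b_X+O(1).
\end{equation}
The same holds in $Y$ and $Z$.  The hypothesis now reads
$b:=b_X+b_Y+b_Z\ge2k-o(k)$.

Some cell has $q(S)=0$.  Otherwise there are cells $S_1,S_2,\dots$ with
$S_{j+1}=\Out(S_j)$, and admissibility gives $S_j\ne S_{j+3}$.  If
$S_j=S_{j+6}$ for some $j$, then $S_j,\dots,S_{j+5}$ are distinct, and
by \eqref{eq:cells} their values of $p$ add up to $2b+O(1)$.  If not,
then $S_1,\dots,S_9$ are distinct, and their values of $p$ add up to at
least $3b-k-O(1)$.  Both totals exceed $3k$, which is impossible.

Choose the rotation so that a cell $S\subseteq Y$ has $q(S)=0$.  Then
$b_Y=p(S)-|S|+O(1)$.  If $\In(S)$ contains a free vertex, then
$b_X=|S|+O(1)$.  Otherwise $\In(S)$ is a union of cells $S'$ with
$\sum(p(S')-|S'|)\le k-p(S)$.  One of these differences is at most
$k-p(S)$, so $b_X\le k-p(S)+|S|+O(1)$.  In both cases
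$b_X+b_Y\le k+O(1)$.  We conclude that
\[
  b_Z=k-o(k),\qquad b_X+b_Y=k+o(k).
\]

Thus $X$ contains a cell $X_0$ of size $k-o(k)$.  Put $N=\Out(X_0)$.  By
\eqref{eq:cells}, $p(X_0)=k-o(k)$ and $|N|=b_X-o(k)$, so
$|Y\setminus N|=b_Y+o(k)$.  For $y\in N$, the set $\Out(y)$ avoids
$\In(X_0)$ and hence has size $o(k)$.  For $y\in Y\setminus N$, the set
$\In(y)$ avoids $X_0$, so \eqref{eq:cells} gives $|\Out(y)|=b_Y-o(k)$.

If $b_Y=o(k)$, put $Z_0=\varnothing$.  Otherwise we may assume
$b_Y=\Omega(k)$.  For $y\in Y\setminus N$, the cell $S=\Out(y)$ then has
$\In(S)\subseteq Y\setminus N$, and $p(S)\ge|S|-O(1)=b_Y-o(k)$ by
\eqref{eq:cells}.  There is room for only one such cell; call it $Z_0$.
In either case, the sets $X_0$, $N$ and $Z_0$ are independent, and all
but $o(k^2)$ edges of $F$ belong to $M(N,Z\setminus Z_0)$.  This model
has at most $f(k)$ edges, so it differs from $F$ in $o(k^2)$ pairs.
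\end{proof}

\begin{lemma}\label{lem:stability}
If $F$ is admissible and $e(F)\ge f(k)-o(k^2)$, then $\dist(F)=o(k^2)$.
\end{lemma}
\begin{proof}
Suppose that $\dist(F)=\Omega(k^2)$.  Symmetrize $F$ to obtain $F^*$, so
that $\dist(F^*)=o(k^2)$ by Lemma~\ref{lem:symmetrized}.  Put
$s_0=1+\max\{f(k)-e(F),0\}$.  Choose $d=o(k^2)$ with $d\ge\dist(F^*)$
and $d/(k\sqrt{s_0})\to\infty$.  Each step changes the distance by at
most $3k$, so some intermediate graph $F'$ has
$d\le\dist(F')\le d+3k$.

Apply Lemma~\ref{lem:local} to $F'$ with $\lambda=1$.  Along a
subsequence, $e(F')\le f(k)+O(1)$, and some model $M$ satisfies
$e(M)\ge f(k)-O(s_0)$ and $|M\setminus F'|=O(k\sqrt{s_0})$.  Then
$\dist(F')=O(k\sqrt{s_0})$, contrary to the choice of $d$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:links}}

We use the triangle removal lemma of Ruzsa and Szemer\'edi \cite{RS}: a
graph with $O(k)$ vertices and $o(k^3)$ triangles can be made
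triangle-free by deleting $o(k^2)$ edges.

Suppose that the theorem is false, and take counterexamples for
$C=1,2,\dots$.  Deleting an edge that lies in more than $\lambda$
$T$-triangles lowers $\sigma$, and the conclusion for the smaller graph
implies it for the larger.  So we may assume that there is no such edge.

If $s=\Omega(k^2)$ along a subsequence, then the conclusion holds there
with a fixed constant.  Indeed, we can take $R=V$ and $N=P=\varnothing$,
and if $\sigma<0$ then $\sigma\ge-2k^2=-O(\lambda^2)$.  Hence
$s=o(k^2)$.  In particular, $k\to\infty$, $\lambda=o(k)$,
$e(F)\ge f(k)-o(k^2)$ and $\tau(F)=o(k^3)$.

Apply the removal lemma to each of the four types of $T$-triangle, using
two copies of a part when the type repeats it.  This makes $F$
admissible at the cost of $o(k^2)$ edges.  Lemma~\ref{lem:stability} now
gives $\dist(F)=o(k^2)$.  By Lemma~\ref{lem:local}, the conclusion holds
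with a fixed constant along a subsequence, a contradiction.\qed

\section{The cubic term}\label{sec:cubic}

Tur\'an's conjecture predicts that $C=0$ is allowed in
Theorems~\ref{thm:vertex} and~\ref{thm:edge}.  The examples of Brown and
Kostochka show that $C$ cannot be negative.  The following construction
indicates why the remaining step is of a different nature: at the scale
$m^3$, the exceptional vertices can carry a random structure.

Let $X$ be a largest part of $T_n$, and let $W\subseteq X$ be an ordered
set of $m$ vertices.  Color the pairs in $W$ red and blue arbitrarily.
For each red pair $ww'$, replace the edges $ww'z$ with $z\in Z$ by the
triples $ww'x$ with $x\in X\setminus W$.  Inside $W$, add R\"odl's
$3$-graph \cite{Rodl}, in which $w<w'<w''$ is an edge when $ww'$ and
$ww''$ have different colors.

The result is tetrahedron-free.  A new edge cannot form a tetrahedron
with a vertex of $Y$, since there are no edges of type $XXY$.  Nor can
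it with a vertex of $Z$, since it contains a red pair.  A tetrahedron in
$X$ would need at least three vertices in $W$.  It cannot have exactly
three, because every edge in $W$ contains a blue pair.  It cannot have
four, because two of the pairs at its first vertex have the same color.

This $3$-graph has at least $t(n)-m\binom m2$ edges and becomes cyclic
when $W$ is deleted.  So the first two orders, which are settled above,
leave a great deal of freedom inside $W$.  Our proof bounds the number
of edges in $W$ trivially, and any determination of the cubic term will
have to count them.

\end{document}
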